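\documentclass{amsart}
\usepackage{amssymb,amsmath}

\def\AA{{\mathbb A}}
\def\cO{{\mathcal O}}
\def\cT{{\mathcal T}}
\def\cU{{\mathcal U}}
\def\cX{{\mathcal X}}
\def\cY{{\mathcal Y}}
\def\cZ{{\mathcal Z}}
\def\fm{{\mathfrak m}}
\def\codim{\operatorname{codim}}
\def\reldim{\operatorname{reldim}}
\def\trdeg{\operatorname{trdeg}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A chain rule for relative dimension of schemes and stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Osserman's lower bounds on relative dimension are a tool for proving
smoothing theorems on moduli spaces and stacks. We show that they are
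pointwise inequalities for a single function, which adds under
composition and descends along smooth covers. This gives short proofs
of his composition and smoothing theorems, and of their extension to
algebraic stacks, under the original hypotheses. We also prove the
flatness part of the smoothing theorem directly, from the Jacobian
criterion and the local criterion for flatness.
\end{abstract}

\maketitle

\section{Introduction}

Over a field, one bounds the dimension of a family $f:X\to Y$ by an
inequality $\dim_x X-\dim_{f(x)}Y\geq n$, and such bounds add under
composition because the middle terms cancel. Moduli problems, notably
those for limit linear series, call for bounds of this kind over general
bases and for algebraic stacks. Osserman \cite{oss} supplied them by
defining when a morphism has (universal) relative dimension at least
$n$. His definition tests irreducible components one at a time, and much
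of the work in his proofs goes into following components through
compositions and smooth covers. Our aim is to restore the cancellation
argument, and so to simplify the proofs of his main results.

The principal one is a smoothing theorem. Suppose that a morphism of
schemes or stacks has universal relative dimension at least $n$, and
that its fiber has dimension exactly $n$ at a point $x$. Then the
morphism is universally open near $x$. It is flat at $x$ if, in addition,
the target is reduced and the fiber is geometrically reduced at $x$.
Alongside this stand a second smoothing theorem, which allows negative
$n$; the fact that the bounds add under composition; and the fact that
for stacks they are independent of the presentation and can be described
intrinsically. Since \cite{oss} does not single out one theorem, we prove
all of these. They are collected, for stacks, in
Theorems~\ref{thm:criterion} and~\ref{thm:main}.

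The proofs rest on the function
$$d_f(x)=\dim\cO_{X,x}-\dim\cO_{Y,f(x)}+\trdeg_{k(f(x))}k(x).$$
We show that Osserman's condition says exactly that $d_f\geq n$ at every
point, after every permitted base change. Components enter only in this
translation. The composition theorem is then the telescoping identity
$d_{g\circ f}=d_f+d_g\circ f$, and the second smoothing theorem is the
same identity applied to the two sides of a square. For smooth $f$ the
function $d_f$ is the usual relative dimension, so it extends to stacks,
where the same arguments apply and the catenary properties of codimension
follow as a corollary. For flatness, Osserman appeals to Grothendieck's
theorem on universally open morphisms with reduced fibers
\cite[15.2.2]{ega}. We replace this by a direct argument of two paragraphs.

The function $d_f$ is not new. It is the quantity appearing in the
classical dimension formula, and is closely related to dimension
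functions on schemes (see \cite[\S1.1]{bd}). Over a field it equals
$\dim_xX-\dim_{f(x)}Y$. In that setting Bouthier, Kazhdan and Varshavsky
\cite[\S2]{bkv} exploit its additivity and extend it to stacks, and
theirs is the closest precedent for our method. Emerton and Gee \cite{eg}
develop the dimension of a stack at a point. Our contribution is to
express Osserman's condition through $d_f$ and to derive his theorems
from it. We keep two of his arguments, the one for openness and the use
of the diagonal in Proposition~\ref{prop:smooth}(b), but assume none of
his results. The last step of our flatness proof is the known principle
that flatness can be checked at the associated points of a fiber (see
\cite[Chapter 10]{kol}); we prove the case we need.

We list the standard facts we use in \S\ref{sec:prelim}, and prove the
pointwise criterion in \S\ref{sec:point}. The formal properties follow in
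\S\ref{sec:formal}, and the smoothing theorems in \S\ref{sec:smoothing}.
In \S\ref{sec:codim} we extend $d_f$ to stacks and apply it to
codimension, and in \S\ref{sec:stacks} we prove the main results for
stacks.

\section{Preliminaries}\label{sec:prelim}

Our schemes are universally catenary, and in particular locally
Noetherian. Morphisms are locally of finite type, except that a morphism
$T\to Y$ along which we change base may be arbitrary. We write
$f_T:X_T\to T$ for the base change of $f:X\to Y$, and $\delta_xf$ for the
dimension at $x$ of the fiber through $x$. Irreducible closed subsets
carry the reduced structure. (Universal openness has its usual meaning,
with no restriction on the base change.)

Besides Krull's height theorem and the Jacobian criterion, we use the
following facts about a morphism $f:X\to Y$ and a point $x\in X$ with
image $y$.
\begin{itemize}
\item[(F1)] We have $\delta_xf=\dim\cO_{X_y,x}+\trdeg_{k(y)}k(x)$
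\cite[5.2.3]{ega}. If $f$ is flat at $x$, then
$\dim\cO_{X,x}=\dim\cO_{Y,y}+\dim\cO_{X_y,x}$ \cite[Theorem 15.1]{mat}.
\item[(F2)] (Dimension formula.) If $X$ and $Y$ are integral and $f$ is
dominant, then $\dim\cO_{X,x}-\dim\cO_{Y,y}+\trdeg_{k(y)}k(x)$ is the
dimension of the generic fiber \cite[5.6.5]{ega}.
\item[(F3)] The function $x\mapsto\delta_xf$ is upper semicontinuous
\cite[13.1.3]{ega}.
\item[(F4)] If every component of $X_T$ dominates $T$, for every
irreducible closed $T\subseteq Y$, then $f$ is open \cite[1.10.4]{ega}.
If the base change of $f$ to $\AA^r_Y$ is open for all $r$, then $f$ is
universally open \cite[8.10.2]{ega}.
\item[(F5)] (Local criterion.) A local homomorphism $(A,\fm,k)\to B$ of
Noetherian local rings is flat if and only if the natural surjections
$$\mu_j:(\fm^j/\fm^{j+1})\otimes_k B/\fm B\longrightarrow
\fm^jB/\fm^{j+1}B$$
are all injective \cite[Theorem 22.3]{mat}.
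\end{itemize}

Algebraic stacks are as in \cite{lmb}, so irreducible closed subsets have
unique generic points. Each stack is assumed to be locally of finite type
over some universally catenary scheme. A \textbf{chart} is a smooth
surjection from a scheme. Charts are open and lift generizations, and
their relative dimension is locally constant, additive under composition
and stable under base change. Two points with the same image lift to a
point of the fiber product. For these facts see
\cite[Chapters 5 and 11]{lmb}. The codimension of a closed substack is
that of its preimage in a chart.

A \textbf{presentation} of $f:\cX\to\cY$ is a pair of charts $P:Y\to\cY$
and $P':X\to\cX\times_\cY Y$; it induces a morphism $\tilde f:X\to Y$.
Fibers of morphisms of stacks are taken over geometric points. By the
definition of the dimension of a stack, if $\tilde x\in X$ lies over $x$,
then
\begin{equation}\label{eq:delta}
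\delta_xf=\delta_{\tilde x}\tilde f-\reldim_{\tilde x}P'.
\end{equation}

\section{Relative dimension at a point}\label{sec:point}

In this section we recall Osserman's definition and convert it into a
pointwise inequality. Let $f:X\to Y$ be a morphism of schemes. If $Y$ is
irreducible, and $X'\subseteq X$ is irreducible and closed with generic
point $\eta$, put
$$e(X'/Y)=\dim X'_{f(\eta)}-\codim_Y\overline{f(X')}.$$

\begin{defn}[{\cite[Definition 3.1]{oss}}]\label{def:oss}
The morphism $f$ has \textbf{relative dimension at least $n$} if
$e(X'/T)\geq n$ for every irreducible closed $T\subseteq Y$ and every
irreducible component $X'$ of $X_T$. It has \textbf{universal relative
dimension at least $n$} if the same holds for every irreducible scheme
$T$ over $Y$. Either property holds \textbf{at $x$} if it holds on an
open neighborhood of $x$.
\end{defn}

To treat both notions together, we use the term \textbf{test scheme} for
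a closed subscheme of $Y$ in the first case, and for any scheme over $Y$
in the universal case.

\begin{defn}
For $x\in X$ with image $y$, set
$$d_f(x)=d_{X/Y}(x)=\dim\cO_{X,x}-\dim\cO_{Y,y}+\trdeg_{k(y)}k(x).$$
\end{defn}

This number ignores nilpotents and is unchanged by shrinking $X$. Since
transcendence degrees add, we have the \textbf{chain rule}
\begin{equation}\label{eq:chain}
d_{g\circ f}(x)=d_f(x)+d_g(f(x)),
\end{equation}
and (F1) gives
\begin{equation}\label{eq:flat}
d_f(x)=\delta_xf\quad\text{if $f$ is flat at $x$.}
\end{equation}

\begin{lem}\label{lem:max}
If $Y$ is irreducible, then $d_f(x)$ is the maximum of $e(X'/Y)$ over the
irreducible components $X'$ of $X$ containing $x$. In particular, it
equals $e(X'/Y)$ at the generic point of a component $X'$.
\end{lem}

\begin{proof}
As $\dim\cO_{X,x}$ is the maximum of the $\dim\cO_{X',x}$, we may assume
that $X$ is integral. Let $Z=\overline{f(X)}$. By (F2), $d_{X/Z}$ is
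constant, equal to the dimension of the generic fiber of $X\to Z$. Since
$Y$ is irreducible and catenary, $d_{Z/Y}$ is constant, equal to
$-\codim_YZ$. Add these using \eqref{eq:chain}.
\end{proof}

\begin{prop}\label{prop:criterion}
The morphism $f$ has (universal) relative dimension at least $n$ if and
only if $d_{f_T}\geq n$ everywhere on $X_T$, for every test scheme $T$.
It suffices to consider irreducible $T$.
\end{prop}

\begin{proof}
For irreducible $T$, the lemma shows that $d_{f_T}\geq n$ everywhere if
and only if $e(X'/T)\geq n$ for all components $X'$ of $X_T$. For general
$T$, let $x\in X_T$ lie over $t$, and choose a component $T'$ of $T$ with
$\dim\cO_{T',t}=\dim\cO_{T,t}$. Then $T'$ is a test scheme, and
$d_{f_T}(x)\geq d_{f_{T'}}(x)$ because $X_{T'}$ is closed in $X_T$.
\end{proof}

In particular, both properties are local on $X$.

\section{Formal properties and examples}\label{sec:formal}

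We now apply the chain rule to morphisms $f:X\to Y$ and $g:Y\to Z$,
recovering Lemma~4.2, Proposition~4.1 and Corollary~4.4 of \cite{oss}.

\begin{prop}\label{prop:comp}
If $f$ has (universal) relative dimension at least $m$ at $x$, and $g$
has (universal) relative dimension at least $n$ at $f(x)$, then
$g\circ f$ has (universal) relative dimension at least $m+n$ at $x$.
\end{prop}

\begin{proof}
Shrink $X$ and $Y$ so that the bounds hold everywhere. If $T$ is a test
scheme over $Z$, then $Y_T$ is a test scheme over $Y$, and
$$d_{(g\circ f)_T}=d_{f_{Y_T}}+d_{g_T}\circ f_{Y_T}\geq m+n.\qedhere$$
\end{proof}

\begin{prop}\label{prop:smooth}
{\rm(a)} Let $f$ be smooth of relative dimension $r$. Then $g$ has
(universal) relative dimension at least $n$ at $f(x)$ if and only if
$g\circ f$ has (universal) relative dimension at least $n+r$ at $x$.

{\rm(b)} Let $g$ be smooth of relative dimension $r$. Then $f$ has
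universal relative dimension at least $n$ if and only if $g\circ f$ has
universal relative dimension at least $n+r$.
\end{prop}

\begin{proof}
By \eqref{eq:flat}, a smooth morphism of relative dimension $r$ has $d=r$
after every base change. This gives ``only if'' in both parts. For the
converse in (a), shrink $X$ and replace $Y$ by the open set $f(X)$. Then
$f_{Y_T}$ is surjective and $d_{g_T}\circ f_{Y_T}=d_{(g\circ f)_T}-r$.

For the converse in (b), let $T$ be a scheme over $Y$. The immersion
$X\times_YT\to X\times_ZT$ is a base change of the diagonal of $g$, so it
is locally cut out by $r$ equations \cite[\S2.2, Proposition 7]{blr}. It
therefore lowers the dimension of local rings by at most $r$, and
$d_{f_T}\geq d_{(g\circ f)_T}-r\geq n$.
\end{proof}

\begin{ex}
By Krull's theorem, a closed immersion locally cut out by $c$ equations
has universal relative dimension at least $-c$. Other height theorems
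give such bounds for determinantal loci and for subschemes of regular
schemes; see \cite[Example 3.4]{oss}. By Proposition~\ref{prop:comp},
such a subscheme of a smooth $Z$-scheme of relative dimension $r$ has
universal relative dimension at least $r-c$ over $Z$. By
Proposition~\ref{prop:smooth}(b), a $Z$-morphism $X\to Y$ of smooth
$Z$-schemes of relative dimensions $r$ and $s$ has universal relative
dimension at least $r-s$.
\end{ex}

\section{Smoothing theorems}\label{sec:smoothing}

The two theorems of this section are Propositions 3.7 and 3.8 of
\cite{oss}. If the bound in the first is known only at a point, one
begins by shrinking $X$.

\begin{thm}\label{thm:smoothing}
Let $f:X\to Y$ have relative dimension at least $n$, and let $U$ be the
set of points $x$ with $\delta_xf=n$.
\begin{itemize}
\item[(a)] We have $\delta_xf\geq n$ for all $x$, the set $U$ is open,
and $f|_U$ is open.
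\item[(b)] If $f$ has universal relative dimension at least $n$, then
$f|_U$ is universally open.
\item[(c)] If moreover $Y$ is reduced, and the fiber of $f$ is
geometrically reduced at $x\in U$, then $f$ is flat at $x$.
\end{itemize}
\end{thm}

\begin{proof}
(a) Let $T$ be the closure of $f(x)$. Then $\cO_{T,f(x)}$ is a field, so
$\delta_xf=d_{f_T}(x)\geq n$ by \eqref{eq:flat}. Thus $U$ is open by
(F3), and from now on we assume $X=U$. For any irreducible closed
$T\subseteq Y$ and any component $X'$ of $X_T$, we have
$$n\leq e(X'/T)\leq n-\codim_T\overline{f(X')}.$$
Hence $X'$ dominates $T$, and $f$ is open by (F4).

(b) Apply (a) to the base changes to $\AA^r_Y$, and use (F4).

(c) Let $y=f(x)$. We first show that $f$ is smooth at each generic point
$\xi$ of $X_y$ which specializes to $x$. The fiber is geometrically
reduced at $\xi$, hence smooth there, of dimension $n$. Working near
$\xi$, take $Y$ affine and $X$ closed in $\AA^N_Y$. By the Jacobian
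criterion, the ideal of $X$ contains $N-n$ polynomials whose Jacobian
matrix has rank $N-n$ at $\xi$. Let $W\subseteq\AA^N_Y$ be the locally
closed subscheme where they vanish and the matrix has this rank. Then $W$
is smooth over $Y$ of relative dimension $n$, so it is reduced, and
$X\cap W$ is an open neighborhood of $\xi$ in $X$. The closed immersion
$X\cap W\to W$ has relative dimension at least $0$ by
Proposition~\ref{prop:smooth}(b), so it is open by (a). As $W$ is reduced,
it is an open immersion. Thus $f$ is smooth, and in particular flat, at
$\xi$.

Now consider the maps $\mu_j$ of (F5) for $A=\cO_{Y,y}$ and
$B=\cO_{X,x}$. The minimal primes of $B/\fm B$ are the points $\xi$
above. Localizing $\mu_j$ at one of them gives the corresponding map for
$A\to\cO_{X,\xi}$, which is injective by flatness. So $\ker\mu_j$ is a
submodule of a free module over the reduced ring $B/\fm B$, and it
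vanishes at every minimal prime. It is therefore zero, and $B$ is flat
over $A$.
\end{proof}

The second theorem has content for negative $n$ as well.

\begin{thm}\label{thm:smoothing2}
Let $f:X\to Y$ be a morphism with $Y$ irreducible, let $Y'\subsetneq Y$
be an irreducible closed subset of codimension $c$, and let
$x\in X_{Y'}$. Assume that $f$ has relative dimension at least $n$ at
$x$, and that $e(X'/Y')=n$ for every component $X'$ of $X_{Y'}$
containing $x$. Let $X''$ be a component of $X$ containing $x$. Then
$f(X'')\not\subseteq Y'$. If in addition $Y'\hookrightarrow Y$ has
universal relative dimension at least $-c$, then $e(X''/Y)=n$.
\end{thm}

\begin{proof}
Shrink $X$ so that $d_f\geq n$. Write $f':X_{Y'}\to Y'$ and
$i:X_{Y'}\to X$ for the projections. By Lemma~\ref{lem:max} we have
$d_{Y'/Y}=-c<0$. Applying the chain rule to the two factorizations of
$X_{Y'}\to Y$ gives
$$d_f(z)+d_i(z)=d_{f'}(z)-c\qquad\text{for all }z\in X_{Y'}.$$
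If $f(X'')\subseteq Y'$, then $X''$ is also a component of $X_{Y'}$. At
its generic point $z$ we have $d_i(z)=0$ and $d_{f'}(z)=n$, so
$d_f(z)=n-c<n$, a contradiction.

For the last assertion take $z=x$. Here $d_i(x)\geq-c$ by hypothesis and
$d_{f'}(x)=n$ by Lemma~\ref{lem:max}, so $d_f(x)\leq n$. The same lemma
now gives $n\leq e(X''/Y)\leq d_f(x)\leq n$.
\end{proof}

\section{Dimension and codimension for stacks}\label{sec:codim}

The dimension of a local ring has no good analogue on a stack
\cite[Example 6.9]{oss}, but the function $d$ does. Let $f:\cX\to\cY$ be
a morphism of stacks locally of finite type over a scheme $S$.

\begin{defn}
Given $x\in\cX$, choose a chart $Q:U\to\cX$ and a point $u$ over $x$, and
set
$$d_{\cX/S}(x)=d_{U/S}(u)-\reldim_uQ,\qquad
d_f(x)=d_{\cX/S}(x)-d_{\cY/S}(f(x)).$$
\end{defn}

Replacing $U$ by a smooth cover adds the same number to $d_{U/S}(u)$ and
to $\reldim_uQ$, by \eqref{eq:chain} and \eqref{eq:flat}. Any two choices
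of $(U,u)$ have a common smooth cover, so $d_{\cX/S}$ is well defined.
The chain rule for $d_f$ holds by construction.

Given a presentation $(P,P')$ of $f$, the composite $X\to\cX$ is a chart
whose relative dimension is the sum of those of $P$ and $P'$. Hence, for
$\tilde x\in X$ over $x$,
\begin{equation}\label{eq:pres}
d_f(x)=d_{\tilde f}(\tilde x)-\reldim_{\tilde x}P'.
\end{equation}
It follows that $d_f$ is independent of $S$, ignores nilpotents, and is
unchanged by shrinking $\cX$. We define $e(\cX'/\cY)$ by the same formula
as for schemes.

\begin{lem}\label{lem:max-stacks}
Lemma~\ref{lem:max} holds for stacks.
\end{lem}

\begin{proof}
We may assume that $\cX$ and $\cY$ are reduced, and replace $S$ by the
closure of the image of $\cY$, so that $S$ is irreducible. We first show
that
\begin{equation}\label{eq:max}
d_f(x)=\max_\eta d_f(\eta),
\end{equation}
where $\eta$ runs over the generic points of $\cX$ specializing to $x$.
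Take a chart $Q:U\to\cX$ and a point $u$ over $x$. The generic points of
$U$ specializing to $u$ map onto the set of these $\eta$, and $Q$ has the
same relative dimension at each of them as at $u$. So
Lemma~\ref{lem:max} for $U\to S$ gives
$d_{\cX/S}(x)=\max_\eta d_{\cX/S}(\eta)$. The same formula for the
irreducible stack $\cY$ shows that $d_{\cY/S}$ is constant, and
\eqref{eq:max} follows.

It remains to see that $d_f(\eta)=e(\cX'/\cY)$ when $\eta$ is the generic
point of a component $\cX'$. Since $\cX'$ and $\cX$ agree near $\eta$, we
may assume $\cX=\cX'$. Factor $f$ as $h:\cX\to\cZ=\overline{f(\cX)}$
followed by the inclusion $i:\cZ\to\cY$. By \eqref{eq:max}, $d_h$ and
$d_i$ are constant. Let $Y$ be a chart of $\cY$, let $Z\subseteq Y$ be
the preimage of $\cZ$, and extend the chart $Z\to\cZ$ to a presentation
$\tilde h:X\to Z$ of $h$.

Let $z$ be any generic point of $Z$. It lies over $f(\eta)$, and
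$\cO_{Z,z}$ is a field. By \eqref{eq:pres} we have
$d_i=-\dim\cO_{Y,z}$, so every component of $Z$ has codimension $-d_i$.
Thus $d_i=-\codim_\cY\cZ$. Next, any $x\in\cX$ over $f(\eta)$ lifts to a
point of $X$ over $z$, and $\tilde h$ is flat there. Then
\eqref{eq:delta}, \eqref{eq:flat} and \eqref{eq:pres} give
$d_h=\delta_xh$. Thus $d_h=\dim\cX_{f(\eta)}$, and
$d_f=d_h+d_i=e(\cX/\cY)$.
\end{proof}

Although we will not need them, the two catenary properties of
codimension \cite[Propositions 6.5 and 6.6]{oss} follow at once.

\begin{cor}
Let $\cZ'\subseteq\cZ$ be irreducible closed substacks of $\cX$, with
generic points $\eta'$ and $\eta$. Then
$$\codim_\cZ\cZ'-\codim_{\overline{f(\cZ)}}\overline{f(\cZ')}
=\dim\cZ_{f(\eta)}-\dim\cZ'_{f(\eta')}.$$
If $\cX$ is irreducible, then
$\codim_\cX\cZ'=\codim_\cX\cZ+\codim_\cZ\cZ'$.
\end{cor}

\begin{proof}
For a morphism of irreducible stacks, $d$ is the constant $e$. Apply the
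chain rule to $\cZ'\to\cZ\to\overline{f(\cZ)}$ and to
$\cZ'\to\cZ\to\cX$.
\end{proof}

\section{Relative dimension for stacks}\label{sec:stacks}

We conclude with the main results for stacks. Call a presentation
$(P,P')$ of $f:\cX\to\cY$ \textbf{$n$-good} if $\tilde f$ has universal
relative dimension at least $n+\reldim_{\tilde x}P'$ at each
$\tilde x\in X$. Following \cite[Definition 7.1]{oss}, we say that $f$
has \textbf{universal relative dimension at least $n$} if it has an
$n$-good presentation. The next theorem contains Propositions 7.2 and 7.3
of \cite{oss}. In it, the stacks $\cT$ may be locally of finite type over
any universally catenary scheme, not necessarily $S$.

\begin{thm}\label{thm:criterion}
The following are equivalent:
\begin{itemize}
\item[(i)] some presentation of $f$ is $n$-good;
\item[(ii)] every presentation of $f$ is $n$-good;
\item[(iii)] $d_{f_\cT}\geq n$ everywhere, for every stack $\cT$ over
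$\cY$;
\item[(iv)] $e(\cX'/\cT)\geq n$ for every irreducible stack $\cT$ over
$\cY$ and every irreducible component $\cX'$ of $\cX_\cT$.
\end{itemize}
\end{thm}

\begin{proof}
Fix any presentation $(P,P')$. For a scheme $T$ over $Y$, the base change
$P'_T:X_T\to\cX_T$ is a chart. By \eqref{eq:pres}, the function
$d_{\tilde f_T}-\reldim P'_T$ is the pullback of $d_{f_T}$ to $X_T$. So
by Proposition~\ref{prop:criterion}, the presentation is $n$-good if and
only if
\begin{itemize}
\item[$(*)$] $d_{f_T}\geq n$ for all schemes $T$ over $Y$, or
equivalently for all irreducible ones.
\end{itemize}
Lemma~\ref{lem:max-stacks} gives
(iii)$\,\Rightarrow\,$(iv)$\,\Rightarrow(*)$. Conversely, given $\cT$,
choose a chart $T$ of $\cT\times_\cY Y$. Then $T\to\cT$ and $P'_T$ form a
presentation of $f_\cT$, so $d_{\tilde f_T}-\reldim P'_T$ is also the
pullback of $d_{f_\cT}$. Hence $(*)$ implies (iii). As (iii) and (iv) do
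not involve the presentation, all four conditions are equivalent.
\end{proof}

Our last theorem consists of Corollaries 7.4, 7.5 and 7.6 of \cite{oss}.

\begin{thm}\label{thm:main}
Let $f:\cX\to\cY$ and $g:\cY\to\cZ$ be morphisms of algebraic stacks
locally of finite type over a universally catenary scheme.
\begin{itemize}
\item[(a)] Suppose that $f$ has universal relative dimension at least
$n$. Then $\delta_xf\geq n$ for all $x$, the locus $\cU$ where equality
holds is open, and $f|_\cU$ is universally open. If $\cY$ is reduced and
the geometric fiber is reduced at $x\in\cU$, then $f$ is flat at $x$.
\item[(b)] Theorem~\ref{thm:smoothing2} holds for stacks, with $f$
assumed to have universal relative dimension at least $n$ on a
neighborhood of $x$.
\item[(c)] If $f$ and $g$ have universal relative dimension at least $m$
and $n$ respectively, then $g\circ f$ has universal relative dimension at
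least $m+n$.
\end{itemize}
\end{thm}

\begin{proof}
(a) Choose an $n$-good presentation. Then $Y$ is reduced if $\cY$ is, and
the geometric fiber of $\tilde f$ is reduced at $\tilde x$ if that of $f$
is reduced at $x$. On the open subset of $X$ where $P'$ has relative
dimension $r$, apply Theorem~\ref{thm:smoothing} to $\tilde f$ with $n+r$
in place of $n$. By \eqref{eq:delta}, this proves each assertion on the
presentation. Openness of a subset, universal openness and flatness all
descend along charts.

(b) We have $c>0$, because the generic points of a chart of $\cY$ lie
over the generic point of $\cY$. The rest of the proof of
Theorem~\ref{thm:smoothing2} uses only the chain rule,
Lemma~\ref{lem:max} and Proposition~\ref{prop:criterion}. It applies
unchanged, with Lemma~\ref{lem:max-stacks} and
Theorem~\ref{thm:criterion}(iii) in place of the last two.

(c) For any $\cT$ over $\cZ$ we have
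$d_{(g\circ f)_\cT}=d_{f_{\cY_\cT}}+d_{g_\cT}\circ f_{\cY_\cT}\geq m+n$.
\end{proof}

\end{document}
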